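\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\eH}{\mathcal H}
\newcommand{\gm}{\mathfrak m}
\newcommand{\vfi}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Gr}{\mathbf{Gr}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{Volume minimizing Schubert cycles in the special unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

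\begin{abstract}
We prove that there is a constant $c_0>0$ such that the subgroup $SU(m)$ has least volume in its real homology class in $SU(n)$ whenever $n-m\leq c_0n$. Its translates are the only integral cycles with this property. In the same range, the locus of matrices with an eigenvalue of multiplicity at least $m$ is also volume minimizing. The calibration comes from averaging over a Grassmannian, and its comass is found by induction on $n$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A \emph{calibration} on a Riemannian manifold is a closed form $\vfi$ whose value on every oriented tangent plane of unit volume is at most $1$. A cycle on whose tangent planes $\vfi$ equals $1$ has least volume in its real homology class \cite{HL}.

Equip $SU(n)$ with a bi-invariant metric. For $2\leq m<n$ it contains two natural cycles of complementary dimensions: the subgroup $SU(m)$, and the degeneracy locus
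\[
\Sigma_m=\bigl\{\,g\in SU(n);\;\;g\text{ has an eigenvalue of multiplicity}\geq m\,\bigr\}.
\]
Do they minimize volume in their homology classes?

For $m=2$ they do. Tasaki \cite{Ta} proved that the Cartan $3$-form calibrates $SU(2)$ and that its Hodge dual calibrates $\Sigma_2$. Ohnita and Tasaki \cite{OT} proved uniqueness for $SU(2)$; see also Liu \cite{Liu}. For larger $m$ the subgroup is known to be a stable minimal submanifold \cite{MT}, which is a local statement. The global question asks for the maximum of a form of degree $m^2-1$ over a real Grassmannian. The invariant forms of degree greater than $3$ remain poorly understood as calibrations; see Hitchin \cite{Hi} for a recent discussion. To our knowledge, minimality was not known for any infinite family of pairs $(m,n)$ with $m\geq 3$.

Both cycles have counterparts in the Schubert calculus on $U(n)$ developed by Nicolaescu \cite{Ni}. It represents the odd generators of the cohomology by basic cycles $\alpha_1,\dotsc,\alpha_n$, the last of which is the subgroup $U(n-1)$. Its main theorem says that every Schubert cycle is a product of basic ones. In particular, the subgroups and the eigenspace loci form dual families, and both are reached by imposing one basic condition at a time.

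Averaging the conormal planes of $\Sigma_m$ produces a bi-invariant form $\vfi_n$ of degree $m^2-1$, which we normalize to be $1$ on $SU(m)$. The passage to $SU(n-1)$, the analogue of the last basic cycle, gives an exact formula for $\vfi_n$ in terms of $\vfi_{n-1}$. The main result, Theorem \ref{th: comass}, states that there is an absolute constant $c_0>0$ such that
\begin{equation*}
0<n-m\leq c_0n\;\Longrightarrow\;\mbox{$\vfi_n$ is a calibration}.
\tag{$\dag$}
\end{equation*}
We deduce in Theorems \ref{th: subgroup} and \ref{th: locus} that, in this range,
\begin{equation*}
\mbox{$SU(m)$ and $\Sigma_m$ minimize volume in their real homology classes},
\tag{$\ddag$}
\end{equation*}
and that every minimizing integral cycle in the class of $SU(m)$ is a translate of it. This answers the question for a positive proportion of all pairs $(m,n)$. It does not answer it for all of them. The constant $c_0$ is small, we have not computed it, and the pairs with $m\geq 3$ and $n-m>c_0n$ remain open.

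The proof has a global part and a local part. The recursion is nearly sharp, and it forces any plane with $\vfi_n\geq 1$ to be close to a conjugate of $\mathfrak{su}(m)$. Near such a plane we write $\vfi_n$ as the expectation of a random determinant and apply concentration of measure. Several ingredients are borrowed. Averaging over the isometry group and then maximizing a mean Jacobian is the method of L\^e \cite{Le}, and averaged volume forms of spheres are used in \cite{Hi}. Bounding a determinant by an optimally weighted trace is familiar from operator scaling \cite{Gu}.

In Section \ref{s: 1} we construct $\vfi_n$ and prove the recursion. Sections \ref{s: 2} and \ref{s: 3} contain the global and the local estimate. We prove $(\dag)$ in Section \ref{s: 4} and $(\ddag)$ in Section \ref{s: 5}. The appendix states the auxiliary inequalities.

\section*{Notations and conventions}

\begin{itemize}
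\item We fix $m\geq 3$ and set $V=\bC^n$, $k=n-m$, $d=m^2-1$, $D=n^2-m^2=k^2+2km$.
\item $\Pi_W$ is the orthogonal projection onto $W\subset V$, and $\Gr_m(V)$ is the complex Grassmannian. Integrals over spheres and Grassmannians use the invariant probability measures.
\item $\eH(W)$ is the space of hermitian operators on $W$, extended by zero to $V$, with $\lan S,T\ran=\tr ST$. Its traceless part is $\eH_0(W)$. We identify $\eH_0(W)$ with $\mathfrak{su}(W)$ through multiplication by $\sqrt{-1}$.
\item $\|\cdot\|$ is the Hilbert--Schmidt norm and $\|\cdot\|_\infty$ is the operator norm.
\item We identify an oriented plane with its unit multivector. Thus $\lan\xi,\xi'\ran$ is the determinant of the orthogonal projection $\xi\to\xi'$, and $\lan\xi,\xi'\ran=\lan\xi^\perp,\xi'^\perp\ran$.
\item $C$ denotes an absolute constant which may change from line to line. A hypothesis $1\leq k\leq cn$ implies $n\geq 1/c$, so it also makes $n$ large.
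\end{itemize}

\section{The Schubert form}\label{s: 1}

Fix an orientation of $\eH_0(\bC^m)$. Since $U(m)$ is connected, it induces an orientation of $\eH_0(W)$ for every $W\in\Gr_m(V)$. Let $\gm_W$ be the orthogonal complement of $\eH_0(W)$ in $\eH_0(V)$. It has dimension $D$ and consists of the traceless operators whose compression to $W$ is a scalar.

\begin{lemma}\label{lemma: pos}
Let $F\in\Gr_m(V)$, and let $W$ be the graph of $\Gamma:F\to F^\perp$. Then
\[
\lan \eH_0(F),\eH_0(W)\ran=\frac{\tr(1+\Gamma^*\Gamma)}{m\det(1+\Gamma^*\Gamma)^m}>0 .
\]
\end{lemma}

\begin{proof}
Put $B=(1+\Gamma^*\Gamma)^{-1/2}$ and identify $F$ with $W$ by the isometry $(1+\Gamma)B$. The projection $\eH(W)\to\eH(F)$ becomes $T\mapsto BTB$, which has determinant $(\det B)^{2m}$. Its principal minor on $\eH_0(F)$ is this determinant times the diagonal entry of the inverse map at $1/\sqrt m$. That entry is $\tr(B^{-2})/m$.
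\end{proof}

\begin{definition}
Set $a_n=\int\lan\eH_0(\bC^m),\eH_0(W)\ran\,dW>0$, the integral being over $\Gr_m(V)$. For an oriented $d$-plane $\xi\subset\eH_0(V)$ define
\[
\vfi_n(\xi)=\frac1{a_n}\int\lan\xi,\eH_0(W)\ran\,dW,\qquad
\sigma_n(\xi)=\frac1{a_n}\int\bigl|\lan\xi,\eH_0(W)\ran\bigr|\,dW .
\]
We call $\vfi_n$ the \emph{Schubert form}.
\end{definition}

The form $\vfi_n$ is invariant under conjugation. It therefore extends to a bi-invariant, hence closed, form on $SU(n)$. We have $|\vfi_n|\leq\sigma_n$, and $\vfi_n(\eH_0(W))=1$ for all $W$. For $n=m$ it is the volume form.

\begin{lemma}\label{lemma: ratio}
For $n>m$ the ratio $r_n=a_n/a_{n-1}$ satisfies
\[
r_n=\frac{n}{n-1}\binom{2n-2}{k-1}\Big/\binom{2n-2}{n-1}\;\geq\; 4^{-n}.
\]
\end{lemma}

\begin{proof}
Let $x$ be the multivector of $\eH_0(F)$, $F=\bC^m$. Then $a_n$ is the squared norm of the projection of $x$ onto the $U(n)$-invariants. We use the orthogonal decomposition into Schur functors \cite[\S6.1]{FH}
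\[
\Lambda^d(V\otimes V^*)=\bigoplus_{|\mu|=d}S_\mu V\otimes S_{\mu'}V^*.
\]
The only partition of $d$ inside an $m\times m$ square is the square minus its corner, $\lambda=\lambda'$, and $\dim S_\lambda F=m$. Hence $x$ lies in $\mathrm{End}(S_\lambda F)\subset\mathrm{End}(S_\lambda V)$. It is $U(F)$-invariant, so up to a phase it equals $m^{-1/2}$ times the projection onto $S_\lambda F$. It follows that $a_n=m/\dim S_\lambda V$.

By the hook-content formula, $r_n=\prod_{(i,j)\in\lambda}\frac{n-1+j-i}{n+j-i}$. Over the full square this product telescopes to
\[
\prod_{i=1}^m\frac{n-i}{n+m-i}=\frac{(n-1)!^2}{(k-1)!\,(2n-k-1)!}.
\]
Removing the corner multiplies it by $n/(n-1)$.
\end{proof}

For a unit vector $v\in V$, the orthogonal projection $\eH_0(V)\to\eH_0(v^\perp)$ sends the multivector $\xi$ to $J(\xi,v)\xi_v$. Here $J(\xi,v)\geq 0$ and $\xi_v$ is an oriented plane in $\eH_0(v^\perp)$, arbitrary if $J=0$. If $W\subset v^\perp$, then
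\begin{equation}\label{eq: factor}
\lan\xi,\eH_0(W)\ran=J(\xi,v)\lan\xi_v,\eH_0(W)\ran .
\end{equation}
A random $W$ is obtained by choosing first a random $v$ and then a random $W\subset v^\perp$. This proves the following result.

\begin{proposition}[Recursion]\label{prop: rec}
For $n>m$ we have
\[
\vfi_n(\xi)=\frac1{r_n}\int J(\xi,v)\,\vfi_{n-1}(\xi_v)\,dv,
\]
and the same formula holds with $\sigma$ in place of $\vfi$.\qed
\end{proposition}

\section{Cutting with a basic cycle}\label{s: 2}

Let $\xi\subset\eH_0(V)$ be a $d$-plane, and let $T_1,\dotsc,T_D$ be an orthonormal basis of its orthogonal complement $\eta\subset\eH_0(V)$. Denote by $P_F$ the orthogonal projection onto $\eH_0(F)$. We measure the distance from $\xi$ to the planes $\eH_0(F)$ by
\[
s(\xi,F)=\sum_a\|P_FT_a\|^2,\qquad s(\xi)=\min_{F\in\Gr_m(V)}s(\xi,F).
\]
Thus $s(\xi)=0$ if and only if $\xi=\pm\eH_0(F)$ for some $F$. Define
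\[
\Phi:\eH(V)\to\eH(V),\qquad \Phi(S)=\sum_aT_aST_a .
\]
This map is selfadjoint. The same sum taken over an orthonormal basis of all of $\eH(V)$ equals $(\tr S)1$. Therefore
\begin{equation}\label{eq: phi}
0\leq\Phi(S)\leq(\tr S)1,\qquad\forall S\geq 0 .
\end{equation}

\begin{lemma}\label{lemma: J}
For every positive definite $S\in\eH(V)$ and every unit vector $v$,
\[
J(\xi,v)\leq\frac{\|S\|_\infty}{\det S}\left(\frac{\lan v,\Phi(S)v\ran}{n-1}\right)^{n-1}.
\]
\end{lemma}

\begin{proof}
Let $Q$ be the projection onto the orthogonal complement $\mathfrak n$ of $\eH_0(v^\perp)$ in $\eH_0(V)$, and let $P_\xi,P_\eta$ be the projections onto $\xi,\eta$. Then
\[
J^2=\det(1-P_\xi QP_\xi)=\det(1-QP_\xi Q)=\det\bigl(QP_\eta Q|_{\mathfrak n}\bigr).
\]
The space $\mathfrak n$ is the orthogonal sum of the line through $vv^*-1/n$ and a copy of $v^\perp$. The component of $T_a$ in this copy is $\sqrt2\,w_a$, where $w_a=\Pi_{v^\perp}T_av$. Since $0\leq QP_\eta Q\leq 1$, Fischer's inequality gives
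\[
J^2\leq{\det}_\bR\Bigl(2\sum_aw_a\otimes w_a\Bigr).
\]
The average of this real operator on $v^\perp$ and its conjugate by $\sqrt{-1}$ is the complex linear operator $\sum w_aw_a^*$. The latter is the compression of $R=\Phi(vv^*)$ to $v^\perp$. As $\log\det$ is concave,
\[
J\leq{\det}_\bC\Bigl(\sum_aw_aw_a^*\Bigr)=\lan v,\adj(R)v\ran\leq\frac{\|S\|_\infty}{\det S}\bigl\|\adj(S^{1/2}RS^{1/2})\bigr\|_\infty .
\]
The last norm is a product of $n-1$ eigenvalues of $S^{1/2}RS^{1/2}$. Their sum is at most $\tr RS=\lan v,\Phi(S)v\ran$, and we conclude by the inequality of the means.
\end{proof}

\begin{proposition}[Global estimate]\label{prop: global}
There is an absolute constant $C_0\geq e$ with the following property. For every $L\geq 1$ there is $c(L)>0$ such that, if $1\leq k\leq c(L)n$, then for all $\xi$
\[
\frac1{r_n}\int J(\xi,v)\,dv\leq C_0\exp\bigl(-L\,s(\xi)/n\bigr).
\]
\end{proposition}

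\begin{proof}
We first choose a weight $S$ adapted to $\xi$, and reduce the integral to a symmetric function of the eigenvalues of $\Phi(S)$. We then compare these eigenvalues with those of the model $\xi=\eH_0(F)$. Assume $k\leq n/4$ and put $\gamma=k/(2n)$.

\smallskip\noindent\textbf{A. The weight.} For $E\in\Gr_k(V)$ and $F=E^\perp$ set
\[
S=\frac1{2n}\Pi_E+\frac{1-\gamma}{n}\Pi_F,\qquad \mu_*:=\tr S=1-2\gamma(1-\gamma).
\]
Choose $E$ so that $\tr\bigl(S\Phi(S)\bigr)$ is minimal, and let $M=\Phi(S)$. The first variation under conjugation gives $[S,M]=0$, so $M$ preserves $E$ and $F$. By (\ref{eq: phi}), its eigenvalues on $E$ have the form
\[
\mu_i=\mu_*-x_i/n,\qquad 0\leq x_1\leq\dotsb\leq x_k\leq n .
\]
Set $\bar x=\sum x_i$, and denote by $\nu_1,\dotsc,\nu_m$ the eigenvalues on $F$. We claim that
\begin{equation}\label{eq: eig}
s(\xi)\leq 4\bar x,\qquad\sum_j(\nu_j-\gamma)_+\leq\frac{4\bar x}n,\qquad \nu_j\leq\mu_k+\frac1{2n}.
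\end{equation}

To see this, define $a,b,p$ by
\[
\tr\Pi_E\Phi(\Pi_E)=k^2-a,\qquad\tr\Pi_E\Phi(\Pi_F)=km-b,\qquad\tr\Pi_F\Phi(\Pi_F)=p .
\]
By (\ref{eq: phi}) we have $a,b\geq 0$. Since $\tr\Phi(1)=k^2+2km$, we have $p=a+2b$. Computing $\tr\Pi_EM$ gives $\bar x=a/2+(1-\gamma)b\geq p/4$. Also $p=\sum\|\Pi_FT_a\Pi_F\|^2\geq s(\xi,F)$, which proves the first inequality.

The second follows from $M\leq\gamma+\frac1n\Phi(\Pi_F)$, compressed to $F$.

For the third, exchange unit vectors $e\in E$ and $f\in F$ between the two subspaces. This replaces $S$ by $S+\delta H$, where $H=ee^*-ff^*$ and $\delta=m/(2n^2)$. By (\ref{eq: phi}) we have $\tr H\Phi(H)\leq 2$, so minimality gives
\[
0\leq 2\delta\bigl(\lan e,Me\ran-\lan f,Mf\ran\bigr)+2\delta^2 .
\]
Since $\delta\leq 1/(2n)$, the claim is proved.

\smallskip\noindent\textbf{B. Reduction to a symmetric function.} Let $h_N(M)$ be the complete symmetric polynomial of degree $N$ in the eigenvalues of $M$. It is the trace of $M$ on the $N$-th symmetric power of $V$, so
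\[
\int\lan v,Mv\ran^{n-1}dv=h_{n-1}(M)\Big/\binom{2n-2}{n-1}.
\]
Set $G=(1-\mu_*)^{-k}(1-\gamma)^{-m}$. A direct computation gives
\[
\frac{G}{n^n\det S}=\gamma^{-k}(1-\gamma)^{-(2n-k)} .
\]
By Stirling's formula this is at most
\[
C\sqrt k\binom{2n}{k}\leq C\frac n{\sqrt k}\binom{2n-2}{k-1}.
\]
Since $\|S\|_\infty\leq 1/n$, Lemmas \ref{lemma: ratio} and \ref{lemma: J} yield
\begin{equation}\label{eq: red}
\frac1{r_n}\int J\,dv\leq\frac{e\,h_{n-1}(M)}{n^n\det S\,\binom{2n-2}{k-1}}\leq C\,\frac n{\sqrt k}\cdot\frac{h_{n-1}(M)}{G}.
\end{equation}

\smallskip\noindent\textbf{C. Comparison with the model.} Put
\[
\rho=1+\frac{x_1}{4n}\leq\frac54,\qquad\zeta=\frac{k+x_k}{4n},\qquad\Lambda=\prod_{i=1}^k\Bigl(1+\frac{3x_i}{4k}\Bigr).
\]
We have $3k/4\leq n(1-\mu_*)\leq k$. Together with (\ref{eq: eig}) this gives
\[
1-\rho\mu_i\geq(1-\mu_*)\Bigl(1+\frac{3x_i}{4k}\Bigr),\qquad 1-\rho\nu_j\geq\zeta .
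\]
Since $kx_1\leq\bar x$, it also gives
\[
\sum_j(\rho\nu_j-\gamma)_+\leq\frac{5\bar x}n+m\gamma(\rho-1)\leq\frac{6\bar x}n .
\]
For $0\leq u\leq1-\zeta$ one has $-\log(1-u)\leq u\log(e/\zeta)$. Apply this to $u=(\rho\nu_j-\gamma)_+/(1-\gamma)$. We obtain
\begin{equation}\label{eq: det}
\det(1-\rho M)^{-1}\leq G\,\Lambda^{-1}\exp\Bigl(\frac{8\bar x}n\log\frac e\zeta\Bigr).
\end{equation}

Consider independent geometric random variables whose ratios are the eigenvalues of $\rho M$. Let $\pi_*$ be the probability that their sum is $n-1$. Then
\[
h_{n-1}(M)=\rho^{1-n}\det(1-\rho M)^{-1}\pi_* .
\]
We claim that
\begin{equation}\label{eq: prob}
\rho^{1-n}\pi_*\leq C\frac{\sqrt k}n\,\Lambda^{1/2}.
\end{equation}
Let $j=\lceil k/2\rceil$. If $x_j\leq k$, then $j$ of the ratios are at least $1-2k/n$, and Lemma \ref{lemma: geom} gives $\pi_*\leq C\sqrt k/n$. If $x_j>k$, then $\Lambda^{1/2}\geq(7/4)^{k/4}\geq\sqrt k/C$. In this case we use the variable with ratio $\rho\mu_1$ alone:
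\[
\rho^{1-n}\pi_*\leq e^{-x_1/8}\,\frac{k+x_1}n\leq\frac{Ck}n .
\]
Both cases give (\ref{eq: prob}). Combining (\ref{eq: red}), (\ref{eq: det}) and (\ref{eq: prob}), we find an absolute $C_0$ such that
\[
\frac1{r_n}\int J\,dv\leq C_0\exp\Bigl(-\frac12\log\Lambda+\frac{8\bar x}n\log\frac e\zeta\Bigr).
\]

If $\bar x=0$ we are done. Otherwise put $u=x_k/k$ and
\[
w=\frac1{4\zeta}=\frac{n/k}{1+u}\geq\frac12,\qquad g(u)=\Bigl(1+\frac1u\Bigr)\log\Bigl(1+\frac{3u}4\Bigr).
\]
By concavity of the logarithm,
\[
\log\Lambda\geq\frac{\bar x}{x_k}\log\Bigl(1+\frac{3u}4\Bigr)=\frac{\bar x}n\,w\,g(u).
\]
As $s(\xi)\leq4\bar x$, it suffices to show that
\[
\tfrac12\,w\,g(u)\geq 8\log(4ew)+4L
\]
when $n/k$ is large. The function $g$ has a positive lower bound on $(0,\infty)$, so the inequality holds for all $w\geq w_0(L)$. If $w<w_0(L)$, then $1+u>n/(kw_0)$, and the inequality holds for large $n/k$ because $g(u)\to\infty$ as $u\to\infty$.
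\end{proof}

The ratio $(n-m)/n$ increases with $n$. Iterating Proposition \ref{prop: rec} therefore gives a first, crude, bound.

\begin{corollary}\label{cor: crude}
If $0\leq k\leq c(1)n$, then $\sigma_n\leq C_0^k$.\qed
\end{corollary}

\section{Graph coordinates}\label{s: 3}

Fix $F\in\Gr_m(V)$ and set $E=F^\perp$, $\gm=\gm_F$. The planes $\eta$ and $\gm$ have the same dimension. Using their principal angles $\theta_a\in[0,\pi/2]$ we can write an orthonormal basis of $\eta$ as
\begin{equation}\label{eq: CS}
T_a=\cos\theta_a\,Y_a+\sin\theta_a\,Z_a,\qquad Y_a=\begin{bmatrix}A_a&B_a\\B_a^*&y_a1\end{bmatrix}.
\end{equation}
Here $(Y_a)$ is an orthonormal basis of $\gm$, and the blocks refer to $V=E\oplus F$. The $Z_a$ are orthonormal vectors in $\eH_0(F)$, defined only when $\theta_a\neq0$. Sums involving $Z_a$ run over these indices. Set
\[
s=s(\xi,F)=\sum_a\sin^2\theta_a,\qquad\tau_a=\sin\theta_a\cos\theta_a,\qquad\kappa=\sum_a\tau_aB_aZ_a .
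\]

\begin{lemma}\label{lemma: gauge}
If $s(\xi,F)=s(\xi)$, then $\kappa=0$.
\end{lemma}

\begin{proof}
Let $X=\left[\begin{smallmatrix}0&\Gamma\\-\Gamma^*&0\end{smallmatrix}\right]$. The derivative of $s(\xi,e^{-tX}F)$ at $t=0$ is
\[
2\sum_a\sin\theta_a\lan Z_a,[X,T_a]\ran=-4\re\tr(\kappa^*\Gamma),
\]
and it vanishes for every $\Gamma$.
\end{proof}

\begin{proposition}[Local estimate]\label{prop: local}
There are absolute constants $\ve,C_1>0$ such that, if $1\leq k\leq\ve n$ and $s\leq\ve n$, then
\[
\sigma_n(\xi)\leq\exp\Bigl(-\frac s4+\frac{C_1\|\kappa\|^2}n\Bigr)+e^{-n}.
\]
\end{proposition}

\begin{proof}
Almost every $W$ is the graph of a map $\Gamma:F\to E$. We split the integral defining $\sigma_n$ according to the size of $\|\Gamma\|_\infty$. Throughout, $\ve\leq c(1)$ is small.

\smallskip\noindent\textbf{A. The region $\|\Gamma\|_\infty>20$.} Here $W^\perp=\{e-\Gamma^*e;\;e\in E\}$ contains a unit vector $u$ with $|\Pi_Eu|\leq1/20$. A random unit vector $v\in W^\perp$ satisfies $|\lan v,u\ran|^2\geq1-1/400$ with probability $400^{1-k}$, and then $|\Pi_Ev|\leq1/10$. By (\ref{eq: factor}), Lemma \ref{lemma: ratio} and Corollary \ref{cor: crude}, this region contributes at most
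\[
400^k\,4^n\,C_0^k\max_{|\Pi_Ev|\leq1/10}J(\xi,v).
\]
We have $\Phi(1)\leq n$. Moreover $\tr\Pi_F\Phi(\Pi_F)\leq s+1$, because the scalar parts of the compressions of the $T_a$ to $F$ contribute at most $1$. Hence the compression of $\Phi(1)=\Phi(\Pi_E)+\Phi(\Pi_F)$ to $F$ is at most $k+s+1$. For $|\Pi_Ev|\leq1/10$ we get
\[
\lan v,\Phi(1)v\ran\leq\frac{2n}{100}+2(k+s+1)\leq\frac{n-1}{30}.
\]
Lemma \ref{lemma: J} with $S=1$ gives $J\leq30^{1-n}$. Since $30/4>e^2$, the contribution of this region is at most $e^{-n}$ when $\ve$ is small.

\smallskip\noindent\textbf{B. The region $\|\Gamma\|_\infty\leq20$.} By Lemma \ref{lemma: pos}, $\eH_0(V)=\gm\oplus\eH_0(W)$. Let $N$ be the projection onto $\gm$ along $\eH_0(W)$. The orthogonal projection onto $\gm_W$ factors through $N$, so
\[
\bigl|\lan\xi,\eH_0(W)\ran\bigr|=\bigl|\lan\eta,\gm_W\ran\bigr|=\lan\eH_0(F),\eH_0(W)\ran\cdot\bigl|\det(N|_\eta)\bigr| .
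\]
The measure $a_n^{-1}\lan\eH_0(F),\eH_0(W)\ran\,dW$ is a probability measure, invariant under $\Gamma\mapsto\Gamma g$ for $g\in SU(F)$. It therefore suffices to fix $\Gamma_0$ with $\|\Gamma_0\|_\infty\leq20$, put $\Gamma=\Gamma_0g$, and prove
\begin{equation}\label{eq: goal}
\int_{SU(F)}\bigl|\det(N|_\eta)\bigr|\,dg\leq\exp\Bigl(-\frac s4+\frac{C_1\|\kappa\|^2}n\Bigr).
\end{equation}
Apply the inequality $x\leq e^{(x^2-1)/2}$ to the singular values of $N|_\eta$. By (\ref{eq: CS}),
\[
\log\bigl|\det(N|_\eta)\bigr|\leq\frac12\Bigl(\sum_a\|NT_a\|^2-D\Bigr)=-\frac s2+\ell+\frac Q2,
\]
where
\[
\ell=\sum_a\tau_a\lan Y_a,NZ_a\ran,\qquad Q=\sum_a\sin^2\theta_a\|NZ_a\|^2 .
\]

The operator $(1+\Gamma)(Z_a+t_a)(1+\Gamma)^*$ belongs to $\eH_0(W)$ when
\[
t_a=-\frac{\lan Z_a,\Gamma^*\Gamma\ran}{\tr(1+\Gamma^*\Gamma)}.
\]
Subtracting it from $Z_a$ leaves an element of $\gm$. Hence
\[
NZ_a=-\begin{bmatrix}\Gamma Z_a\Gamma^*&\Gamma Z_a\\Z_a\Gamma^*&0\end{bmatrix}-t_aI_\Gamma,\qquad I_\Gamma=\begin{bmatrix}\Gamma\Gamma^*&\Gamma\\\Gamma^*&1\end{bmatrix}.
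\]
Put $\beta_a=\lan Y_a,I_\Gamma\ran=\lan Y_a,I_\Gamma-1\ran$. The operators $\Gamma^*\Gamma$ and $I_\Gamma-1$ are bounded and have rank at most $2k$. By Bessel's inequality, the vectors $(t_a)$ and $(\beta_a)$ have norms at most $C\sqrt k/n$ and $C\sqrt k$. As functions of $g$ they are Lipschitz, with constants $C/n$ and $C$. Note that $\tr(1+\Gamma^*\Gamma)$ does not depend on $g$.

Using $\sin^2\theta_a\leq s$ and $\|I_\Gamma\|^2\leq Cn$, we obtain
\[
-\ell=f_1+f_2+f_3,\qquad Q\leq Cf_4+Csk/n,
\]
where, with $K=\sum\sin^2\theta_aZ_a^2$,
\begin{align*}
f_1&=2\re\tr(\kappa^*\Gamma),&f_2&=\sum_a\tau_a\tr(A_a\Gamma Z_a\Gamma^*),\\
f_3&=\sum_a\tau_at_a\beta_a,&f_4&=\tr(\Gamma K\Gamma^*).
\end{align*}

We compute the means over $SU(F)$. The mean of $f_1$ is zero. The means of $f_2$ and of each $t_a$ are zero because $\tr Z_a=0$. Each $\beta_a$ is a constant plus $2\re\tr(B_a^*\Gamma_0g)$. Multiplying $g$ by an $m$-th root of unity does not change $t_a$ and averages this last term to zero, so $f_3$ has mean zero too. The mean of $f_4$ is $\|\Gamma_0\|^2s/m\leq Csk/n$.

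Next we bound the Lipschitz constants in $g$.
\begin{itemize}
\item For $f_1$ the constant is at most $C\|\kappa\|$.
\item The operator $\Gamma\mapsto\sum\tau_aA_a\Gamma Z_a$ has Hilbert--Schmidt norm at most $\sqrt s$, since the $Z_a$ are orthonormal. As $\|\Gamma\|\leq C\sqrt k$, the constant for $f_2$ is at most $C\sqrt{sk}$.
\item Since $\tau_a\leq\sqrt s$, the constant for $f_3$ is at most $C\sqrt{sk}/n$.
\item Since $\|K\|\leq\tr K=s$, the constant for $f_4$ is at most $Cs$.
\end{itemize}
Lemma \ref{lemma: conc} now bounds the left side of (\ref{eq: goal}) by
\[
\exp\Bigl(-\frac s2+\frac Cn\bigl(\|\kappa\|^2+sk+s^2\bigr)\Bigr).
\]
We have $sk+s^2\leq2\ve ns$, so (\ref{eq: goal}) holds when $\ve$ is small.
\end{proof}

\section{The comass}\label{s: 4}

\begin{theorem}[Comass of the Schubert form]\label{th: comass}
There is an absolute constant $c_0\in(0,\frac14)$ such that, if $0\leq n-m\leq c_0n$, then $\vfi_n(\xi)\leq1$ for every oriented $d$-plane $\xi\subset\eH_0(V)$. Equality holds if and only if $\xi=\eH_0(F)$ for some $F\in\Gr_m(V)$.
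\end{theorem}

\begin{proof}
Take $\ve\leq1$ from Proposition \ref{prop: local}, put $L=(\log C_0)/\ve$, and let $c_0\leq\min(\ve,c(L))$. We will decrease $c_0$ so that $n$ is large whenever $n>m$. We argue by induction on $n$, the case $n=m$ being trivial.

Let $n>m$, and let $\xi$ maximize $\vfi_n$. By the induction hypothesis and Propositions \ref{prop: rec} and \ref{prop: global},
\[
1\leq\vfi_n(\xi)\leq C_0\exp\bigl(-Ls(\xi)/n\bigr).
\]
Thus $|\vfi_n|\leq C_0$ on all planes, and $s:=s(\xi)\leq\ve n$. Choose $F$ with $s(\xi,F)=s$. Then $\kappa=0$ by Lemma \ref{lemma: gauge}, and Proposition \ref{prop: local} gives $1\leq e^{-s/4}+e^{-n}$. Hence $s\leq8e^{-n}$. It remains to prove that $s=0$.

Suppose $s>0$. In the notation (\ref{eq: CS}) set
\[
\vartheta=\Bigl(\sum\theta_a^2\Bigr)^{1/2}\leq5e^{-n/2},\qquad\omega_a=\theta_a/\vartheta .
\]
Let $\xi(t)$ be the orthogonal complement of the span of the vectors
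\[
\cos(t\omega_a)Y_a+\sin(t\omega_a)Z_a,
\]
oriented continuously so that $\xi(\vartheta)=\xi$. The function $f(t)=\vfi_n(\xi(t))$ is an exponential sum with frequencies at most $\sum\omega_a\leq\sqrt D\leq n$ in absolute value. By Lemma \ref{lemma: bern},
\[
|f'|\leq C_0n,\qquad|f'''|\leq C_0n^3 .
\]
We have $f(0)=\pm1$ and $f(\vartheta)\geq1$, so $f(0)=1$.

Moreover $f'(0)=0$. Indeed, the differential of $\vfi_n$ at $\eH_0(F)$ defines an $SU(F)$-equivariant map $\gm\to\eH_0(F)$. Such a map vanishes, because the complexification of $\gm$ contains only the trivial representation, $F$ and $F^*$.

By Taylor's formula, $f''\geq0$ at some point of $(0,\vartheta)$. Let $t_1=n^{-4}>\vartheta$. Then $f''\geq-C_0n^3t_1$ on $[0,t_1]$, and so
\begin{equation}\label{eq: lower}
f(t_1)\geq1-\frac{C_0}{2n}t_1^2 .
\end{equation}

On the other hand, $t_1^2/2\leq s(\xi(t_1),F)\leq t_1^2$. The matrix $\kappa$ of the plane $\xi(t)$ is
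\[
\kappa(t)=\frac12\sum_a\sin(2t\omega_a)B_aZ_a .
\]
We know that $\kappa(\vartheta)=0$, that $\|B_aZ_a\|\leq1$, and that $|\frac12\sin2x-x|\leq|x|^3$. Therefore
\[
\|\kappa(t_1)\|=\Bigl\|\kappa(t_1)-\frac{t_1}\vartheta\kappa(\vartheta)\Bigr\|\leq2t_1^3\sum_a\omega_a^3\leq2t_1^3 .
\]
For large $n$, Proposition \ref{prop: local} gives
\[
f(t_1)\leq\exp\bigl(-t_1^2/8+4C_1t_1^6\bigr)+e^{-n}\leq1-t_1^2/10 .
\]
This contradicts (\ref{eq: lower}) when $n$ is large. Hence $s=0$, so $\xi=\eH_0(F)$ and $\vfi_n(\xi)=1$.
\end{proof}

\section{Minimizing cycles}\label{s: 5}

In this section $0<n-m\leq c_0n$. Cycles are closed normal currents, and their volume is their mass \cite{Fe}. The bi-invariant metric is unique up to scale, and we use the one given by $\tr ST$.

\begin{theorem}[The subgroup]\label{th: subgroup}
Every cycle $Z$ in the real homology class of $SU(m)\subset SU(n)$ satisfies
\[
\vol(Z)\geq\vol\bigl(SU(m)\bigr).
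\]
If $Z$ is an integral cycle and equality holds, then $Z=g\,SU(m)\,h$ for some $g,h\in SU(n)$.
\end{theorem}

\begin{proof}
By Theorem \ref{th: comass},
\[
\vol(Z)\geq\int_Z\vfi_n=\int_{SU(m)}\vfi_n=\vol(SU(m)).
\]
Suppose that $Z$ is integral and that equality holds. Then $Z$ is calibrated. By Almgren's theorem \cite{Al}, its support is a smooth submanifold outside a closed set $\mathcal S$ of Hausdorff dimension at most $d-2$.

Let $R$ be a component of the smooth part. By the equality case of Theorem \ref{th: comass}, $g^{-1}T_gR=\mathfrak{su}(W_g)$ for a smooth map $g\mapsto W_g$. We show that this map is constant.

On $R$, the form $\theta=g^{-1}dg$ and the projection $\Pi$ onto $W_g^\perp$ satisfy $\theta\Pi=0$. Since $d\theta=-\theta\wedge\theta$, differentiation gives $\theta\wedge d\Pi=0$. Fix a point of $R$ and a vector $w\in W^\perp$. Set $\alpha(X)=d\Pi(X)w\in W$, and extend $\alpha$ complex linearly to $\mathfrak{sl}(W)$. Then
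\[
X\alpha(Y)=Y\alpha(X),\qquad\forall X,Y\in\mathfrak{sl}(W).
\]
Take off-diagonal matrix units $X=E_{ij}$ and $Y=E_{pq}$ with $i\neq p$. The two sides lie on different coordinate axes, so both vanish. Since $m\geq3$, this gives $\alpha(E_{pq})=0$ for all $p\neq q$. Then $E_{ij}\alpha(Y)=0$ for all $Y$ and all $i\neq j$, so $\alpha=0$. Thus $d\Pi=0$.

It follows that $R$ is open in a coset $H=g\,SU(W)$. It is also closed in $H\setminus\mathcal S$, which is connected. Hence $R=H\setminus\mathcal S$ has the same volume as $SU(m)$. So there is only one component, and it has multiplicity one.
\end{proof}

\begin{theorem}[The degeneracy locus]\label{th: locus}
The set $\Sigma_m$ carries a natural orientation which makes it a $D$-dimensional cycle calibrated by the Hodge dual $*\vfi_n$. In particular, it has least volume in its real homology class.
\end{theorem}

\begin{proof}
Since $m>n/2$, each $g\in\Sigma_m$ has exactly one eigenvalue $z$ of multiplicity at least $m$. Let $\Sigma_m^\circ$ be the subset where the multiplicity equals $m$. The eigenspace $W$ of $z$ exhibits $\Sigma_m^\circ$ as a smooth bundle over $\Gr_m(V)$, of total dimension $2mk+k^2=D$.

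Differentiate $g\Pi_W=z\Pi_W$ along a path in $\Sigma_m^\circ$ and compress to $W$. This shows that the compression of $g^{-1}\dot g$ is a scalar. Comparing dimensions, we get $g^{-1}T_g\Sigma_m^\circ=\gm_W$. We co-orient $\Sigma_m^\circ$ by the orientation of $\eH_0(W)$.

The set $\Sigma_m$ is compact and semialgebraic, and $\Sigma_m\setminus\Sigma_m^\circ$ has dimension $D-(2m+1)\leq D-2$. Hence $\Sigma_m^\circ$ has finite volume and defines a cycle, as for the Schubert cells in \cite[\S5]{Ni}.

The form $*\vfi_n$ is bi-invariant, hence closed. Its value on a plane $\eta$ is $\vfi_n(\eta^\perp)$, with the appropriate orientation. By Theorem \ref{th: comass} it is a calibration, and it equals $1$ on each $\gm_W$.
\end{proof}

\begin{remark}
(a) The class of $\vfi_n$ has a simple description in the notation of \cite{Ni}, although we did not need it. Averaging the current $\Sigma_m$ over left and right translations shows that its Poincar\'e dual is a multiple of $\vfi_n$. Now $\Sigma_m$ is swept out by the scalar multiples of the Schubert variety $\{\dim\ker(1-g)\geq m\}$, which by \cite{Ni} is dual to $\alpha_1^\dag\cup\dotsb\cup\alpha_m^\dag$. Integrating over the circle of scalars, we see that $\vfi_n$ represents a multiple of $\alpha_2^\dag\cup\dotsb\cup\alpha_m^\dag$.

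(b) We used the smallness of $k/n$ in both estimates. In Proposition \ref{prop: global} it makes the gain on $E$ dominate the loss on $F$. In Proposition \ref{prop: local} it makes the mean of $Q$ small compared with $s$. We know of no counterexample when $k/n$ is large, but these arguments do not reach that range.
\end{remark}

\appendix

\section{Three inequalities}

The first is the concentration inequality of Gromov and Milman \cite{GM}, in the form that follows from the logarithmic Sobolev inequality on $SU(m)$; see \cite[Chap.~5]{Me}.

\begin{lemma}\label{lemma: conc}
If $f:SU(m)\to\bR$ is $\lambda$-Lipschitz for the Hilbert--Schmidt distance, then
\[
\int e^{f}\,dg\leq\exp\Bigl(\int f\,dg+\frac{C\lambda^2}m\Bigr).
\]
\end{lemma}

The second is Bernstein's inequality \cite[Chap.~11]{Bo}.

\begin{lemma}\label{lemma: bern}
If $f(t)$ is a finite linear combination of exponentials $e^{\sqrt{-1}\,\omega t}$ with $\omega\in[-\lambda,\lambda]$, then $\sup_\bR|f'|\leq\lambda\sup_\bR|f|$.
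\end{lemma}

A \emph{geometric} random variable with ratio $q\in[0,1)$ takes the value $l=0,1,2,\dotsc$ with probability $(1-q)q^l$.

\begin{lemma}\label{lemma: geom}
Consider finitely many independent geometric random variables. Suppose that $j\geq1$ of them have ratio at least $1-p$, where $0<p\leq1/2$. Then their sum takes any given value with probability at most $Cp/\sqrt j$.
\end{lemma}

\begin{proof}
For $j=1$, condition on the other variables. Now let $j\geq2$. For $q\geq1-p$ and $|\theta|\leq\pi$, the squared modulus of the characteristic function is
\[
\frac{(1-q)^2}{(1-q)^2+4q\sin^2(\theta/2)}\leq\Bigl(1+\frac{\theta^2}{5p^2}\Bigr)^{-1}.
\]
By Fourier inversion, the probability is at most
\[
\frac1{2\pi}\int_\bR\Bigl(1+\frac{\theta^2}{5p^2}\Bigr)^{-j/2}d\theta\leq\frac{Cp}{\sqrt j}.\qedhere
\]
\end{proof}

\end{document}
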